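# A short proof of Rueckriemen's theorem on the Bloch spectrum of a quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rueckriemen proved that the magnetic spectra of a metric graph, along a short generic segment of fluxes, determine the length of the shortest closed walk in every homology class. We give a short self-contained proof that does not use the wave trace formula. The spectra determine a finite determinant, minus its logarithm has positive Fourier coefficients, and the lengths are the decay rates of those coefficients. We also give short proofs of the consequences for the Albanese torus, planarity, duals, 3-connected graphs and block structure.

## 1. Statements and previous work

Let $G=(V,E)$ be a finite connected graph with edge lengths $l_e>0$ and total length $L>0$. Loops and multiple edges are allowed. Put $H=H_1(G,\mathbb Z)$. For $h\in H$, let $\ell(h)$ be the least length of a closed walk of class $h$, with $\ell(0)=0$.

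Let $W$ be the space of continuous complex functions on $G$ that are of Sobolev class $W^{1,2}$ on each edge. Let $\alpha=a\,dx$ be a real 1-form, smooth on each closed edge. The magnetic Laplacian $\Delta_\alpha=(d+2\pi i\alpha)^*(d+2\pi i\alpha)$, with Kirchhoff conditions, is the self-adjoint operator of the quadratic form $\int_G|f'+2\pi i af|^2$ on $W$. Its eigenvalues $\lambda_n(\alpha)\ge0$ are counted with multiplicity.

The *flux* of a walk or homology class $w$ is $\Psi(w)=2\pi\int_w\alpha$. The form $\alpha$ is *generic* if the ray $t\alpha$ is dense in the torus $H^1(G,\mathbb R)/H^1(G,\mathbb Z)$. In that case $\Psi$ is injective on $H$, since a nonzero class of flux zero would confine the ray to a proper closed subgroup.

The main theorem of [1] is the following. (Theorem numbers refer to the arXiv version.)

**Theorem A** ([1, Theorem 7.7]). *Let $\alpha$ be generic and $\varepsilon>0$. The spectra of $\Delta_{t\alpha}$ for $0\le t<\varepsilon$ determine the subgroup $\Psi(H)\cong H$ of $\mathbb R$ and the function $\Psi(h)\mapsto\ell(h)$ on it.*

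No other knowledge of $G$ or $\alpha$ is assumed, and the edge lengths are arbitrary. The next statement contains the results that [1] deduces from Theorem A.

**Theorem B.** *Let $G,G'$ have no vertices of degree 2, as in [1]. Suppose that $\Delta_{t\alpha}$ and $\Delta_{t\alpha'}$ are isospectral for $0\le t<\varepsilon$, where $\alpha,\alpha'$ are generic forms on $G,G'$.*

- *(a) The Albanese tori of $G$ and $G'$ are isometric.*
- *(b) $G$ is planar if and only if $G'$ is.*
- *(c) If $G$ has no bridges, there is a bijection $E(G)\to E(G')$ under which cycles correspond to cycles. In particular, if $G$ is also planar, the two graphs have the same abstract duals.*
- *(d) If $G$ is 3-connected, then $G$ and $G'$ are isomorphic as metric graphs.*
- *(e) If $G$ and $G'$ have no leaves, they have the same block structure, and corresponding blocks have the same first Betti number.*

The hypothesis holds for Bloch isospectral graphs, that is, when a Lie group isomorphism of the two tori preserves all the spectra. Indeed, such an isomorphism takes dense rays to dense rays. The restriction in (e) is that of [1, Theorem 8.2].

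**Previous proofs.** The only proof of Theorem A that I know is Rueckriemen's [1]; see also his thesis [2]. It starts from the distributional trace formula of Kottos and Smilansky [3], whose amplitudes have both signs. It separates frequencies by an inductive lemma on high derivatives, and then checks that the shortest orbits do not cancel.

Rueckriemen obtains (c) for planar 2-connected graphs and (d) for planar 3-connected graphs. He searches for a special cycle basis, realizes it by faces, builds a dual graph and dualizes again. Combining (a) with the Torelli theorem of Caporaso and Viviani [4] also distinguishes non-planar 3-connected graphs from one another.

**What is new.** The contribution is the proofs, which are simpler in two ways.

1. Theorem A is proved directly from the quadratic form, using one $|V|\times|V|$ matrix and one series with positive coefficients. The wave trace formula, scattering amplitudes, distributions and the question of cancellation all disappear.
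2. For Theorem B, we read the edges directly from the corners of the norm $\lim\ell(nh)/n$. Parts (a) and (b) are then immediate. Parts (c) and (d) need no embedding, no planarity assumption and no Torelli theorem.

Several ingredients are known in other settings, and we prove them in the form needed. Step 1 below is a relative form of the determinant formula of Pascaud and Montambaux [5]; see also [6, 7], and [8] for the derivative identity used there. The series in Step 2 is a random walk loop measure [9], split into homology classes by characters as in [10]. The formula for the stable norm is in [11], and our series classes are the C1-sets of [4]. The vertex argument in (d) is the standard proof of a theorem of Whitney [12, §5.3]. We quote only textbook facts, including MacLane's planarity criterion, which [1] also uses.

## 2. Proof of Theorem A

A *bond* $b$ is an oriented edge, running from $b_-$ to $b_+$. Every edge, including a loop, gives two bonds. For $\kappa>0$ and $t\in\mathbb R$, define positive numbers $D_v,p_b$ and a $V\times V$ matrix $P_t$ by

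$$
D_v=\sum_{b_-=v}\kappa\coth\kappa l_b,\qquad
p_b=\frac{\kappa}{D_{b_-}\sinh\kappa l_b},\qquad
(P_t)_{uv}=\sum_{b:\,u\to v}p_b\,e^{it\Psi(b)} .
$$

Directly from these definitions,

$$
\sum_{b_-=v}p_b<1,\qquad\qquad \lim_{\kappa\to\infty}p_b\,e^{\kappa l_b}=\frac{2}{\deg b_-}. \tag{1}
$$

### Step 1. The spectra determine $\det(I-P_t)/\det(I-P_0)$

Put $z=\kappa^2$. Make $W$ a Hilbert space with squared norm

$$Q(f)=\int_G|f'+2\pi i t af|^2+z|f|^2 .$$

For a closed subspace $U\subset W$, let $\tau(U)=\sum_j\|f_j\|_{L^2}^2$, where $(f_j)$ is a $Q$-orthonormal basis of $U$. This is the squared Hilbert–Schmidt norm of the inclusion $U\to L^2$, so it does not depend on the basis. The eigenfunctions of $\Delta_{t\alpha}$ give

$$\tau(W)=R_t(z):=\sum_n\frac1{\lambda_n(t\alpha)+z}.$$

Also $\tau(W)=\tau(W_0)+\tau(W_0^\perp)$, where $W_0$ consists of the functions vanishing at all vertices. We compute both terms.

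On a bond $b$ of length $l$, put $g(x)=e^{2\pi it\int_0^xa}f(x)$. This edge contributes $\int_0^l|g'|^2+z|g|^2$ to $Q(f)$, and

$$g(0)=f(b_-),\qquad g(l)=e^{it\Psi(b)}f(b_+).$$

Taking sine functions for $g$ gives

$$\tau(W_0)=\sum_{e}\sum_{n\ge1}\frac1{(\pi n/l_e)^2+z},\tag{2}$$

which is finite and independent of $t$.

A function lies in $W_0^\perp$ exactly when $g''=zg$ on every edge, that is,

$$g(x)=\frac{g(0)\sinh\kappa(l-x)+g(l)\sinh\kappa x}{\sinh\kappa l}.$$

So there is exactly one $f_\xi\in W_0^\perp$ with given vertex values $\xi\in\mathbb C^V$. Integrating by parts, each edge contributes

$$\big[\bar g g'\big]_0^l=\kappa\coth\kappa l\,\big(|g(0)|^2+|g(l)|^2\big)-\frac{2\kappa}{\sinh\kappa l}\operatorname{Re}\big(\overline{g(0)}\,g(l)\big)$$

to $Q(f_\xi)$. Summing over the edges,

$$Q(f_\xi)=\xi^*M\xi,\qquad M=\operatorname{diag}(D_v)\,(I-P_t).$$

In particular $M$ is positive definite and $\det(I-P_t)>0$.

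Differentiate this identity in $z$, with $\xi$ fixed. The function $\partial_zf_\xi$ vanishes at the vertices, so it is $Q$-orthogonal to $f_\xi$. What remains is $\|f_\xi\|_{L^2}^2=\xi^*(\partial_zM)\xi$. Letting $\xi$ run over the columns of $M^{-1/2}$, we obtain

$$\tau(W_0^\perp)=\operatorname{tr}(M^{-1}\partial_zM)=\partial_z\log\det M .$$

Put $F_\kappa(t)=-\log\det(I-P_t)$. Neither (2) nor $D_v$ depends on $t$, so $R_t-R_0=-\partial_z\big(F_\kappa(t)-F_\kappa(0)\big)$. Since $P_t\to0$ as $\kappa\to\infty$,

$$F_\kappa(t)-F_\kappa(0)=\int_{\kappa^2}^\infty\big(R_t(z)-R_0(z)\big)\,dz .$$

Thus the spectra determine $\det(I-P_t)/\det(I-P_0)$ for every $\kappa$ and for $0\le t<\varepsilon$. This ratio is an entire function of $t$, so it is determined for all $t$.

### Step 2. Its Fourier expansion gives $\Psi(H)$

By (1), $P_t$ has spectral radius less than 1. Hence

$$
F_\kappa(t)=\sum_{m\ge1}\frac{\operatorname{tr}P_t^m}{m}=\sum_{h\in H}c_h(\kappa)\,e^{it\Psi(h)},
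\qquad
c_h(\kappa)=\sum_{b_1\cdots b_m}\frac{p_{b_1}\cdots p_{b_m}}{m},
$$

where the last sum runs over the closed walks of class $h$ with any number $m\ge1$ of bonds. All weights are positive, so convergence at $t=0$ implies absolute convergence for every $t$. Since $G$ is connected, every class contains a closed walk, and so $c_h(\kappa)>0$.

For real $\mu\ne0$, termwise integration and the injectivity of $\Psi$ give

$$
\lim_{s\to\infty}\frac1s\int_0^s\big(F_\kappa(t)-F_\kappa(0)\big)e^{-i\mu t}\,dt=
\begin{cases}c_h(\kappa)&\text{if }\mu=\Psi(h),\\ 0&\text{if }\mu\notin\Psi(H).\end{cases}
$$

So the spectra determine the set $\Psi(H)$, and the function $c_h$ attached to each of its nonzero elements.

### Step 3. The decay rate of $c_h$ is $\ell(h)$

Fix $h\neq0$ and let $\kappa$ be large. By (1), a single shortest walk of class $h$ gives $c_h(\kappa)\ge\delta e^{-\kappa\ell(h)}$, with $\delta>0$ independent of $\kappa$.

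Also by (1), there is a constant $\eta$ such that $p_b\le e^{-(\kappa-\eta)l_b}/(4|E|)$ for all bonds $b$. There are at most $(2|E|)^m$ walks with $m$ bonds, and those of class $h$ have length at least $\ell(h)$. Therefore

$$c_h(\kappa)\le \sum_{m\ge1}2^{-m}e^{-(\kappa-\eta)\ell(h)}=e^{-(\kappa-\eta)\ell(h)} .$$

The two bounds give

$$\ell(h)=-\lim_{\kappa\to\infty}\frac{\log c_h(\kappa)}{\kappa}.$$

This proves Theorem A. ∎

## 3. Proof of Theorem B

Call something *known* if the given spectra determine it. By Theorem A, the pair $(H,\ell)$ is known. So is $L$, because (2) and the bound $\tau(W_0^\perp)\le|V|/z$ give $R_0(z)\sim L/(2\sqrt z)$ as $z\to\infty$.

Orient the edges, so that $H\subset\mathbb Z^E$, and let $x_e:H\to\mathbb Z$ be the coefficient of $e$. A *cycle* is a simple closed path. We identify it, up to sign, with its class in $H$.

If $e$ is a bridge, then $x_e=0$. Otherwise $e$ lies on a cycle, so $x_e(H)=\mathbb Z$. Hence two nonzero proportional functionals $x_e,x_f$ agree up to sign. Group the non-bridge edges into *series classes* $S$ according to their common functional $\pm x_S$, and put $l_S=\sum_{e\in S}l_e$.

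**Lemma.** *The following are known:*

- *(i) the pairs $(\pm x_S,l_S)$;*
- *(ii) which elements of $H$ are cycles, and which series classes make up each cycle;*
- *(iii) the distance $d(C,C')$ in $G$ between any two cycles.*

*Proof.* For $h\ne0$, let $j(h)$ be the least total length of an edge set $J$ such that $J\cup\operatorname{supp}h$ is connected. Then

$$\ell(h)=\sum_el_e|x_e(h)|+2j(h).\tag{3}$$

Indeed, a closed walk of class $h$ crosses each edge $e$ at least $|x_e(h)|$ times, and any edge it uses outside the support is crossed at least twice. Conversely, take $|x_e(h)|$ copies of each edge, directed by the sign of $x_e(h)$, together with both orientations of each edge of an optimal $J$. This directed graph is connected and has equal in- and out-degrees. Its Euler circuit attains (3).

(i) Since $0\le j\le L$,

$$N(h):=\lim_{n\to\infty}\frac{\ell(nh)}n=\sum_Sl_S\,|x_S(h)| .$$

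By homogeneity and continuity, $N$ is known on $H\otimes\mathbb R$. It is locally linear away from the distinct hyperplanes $x_S=0$. Across the hyperplane $x_S=0$, at a point on no other one, its differential jumps by $\pm2l_Sx_S$. So the functionals $\pm l_Sx_S$ are known, and $l_S$ is the least positive value of $l_Sx_S$ on $H$.

(ii) The support of $h$ is the union of the classes $S$ with $x_S(h)\ne0$. Every nonempty support contains a cycle, and an element supported on a cycle is a multiple of it. So the cycles are the primitive elements of $H$ whose support is minimal among nonempty supports.

(iii) If $C$ and $C'$ share an edge, their distance is 0. Otherwise (3) gives $\ell(C+C')=\ell(C)+\ell(C')+2d(C,C')$. ∎

### (a) The Albanese torus

The Albanese torus is $(H\otimes\mathbb R)/H$, with the metric dual to the $L^2$ metric on harmonic 1-forms. A harmonic form equals $x_e(k)\,dx$ on each edge $e$, for some $k\in H\otimes\mathbb R$. Put

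$$\langle h,k\rangle=\sum_Sl_S\,x_S(h)\,x_S(k).$$

That form has squared norm $\langle k,k\rangle$ and integral $\langle h,k\rangle$ over $h$. So the Albanese metric is $\langle\cdot,\cdot\rangle$, which is known by (i). ∎

### (b) Planarity

MacLane's criterion [13, §4.5] says that $G$ is planar if and only if its cycle space $H/2H$ has a basis such that each edge lies in at most two basis elements. The condition on the basis is that each $x_S \bmod 2$ is nonzero on at most two of its elements. By (i), it is known whether such a basis exists. ∎

### (c) Cycles and duals

The graph has no bridges exactly when $\sum_Sl_S=L$, so this property is known. Assume it holds. We show that the number of edges in each series class $S$ is known.

Take $e\in S$. An edge $f\ne e$ is a bridge of the connected graph $G-e$ exactly when $x_f$ vanishes on $\ker x_e$, that is, when $f\in S$. Hence $G-S$ has exactly $|S|$ components, and none of them has a bridge. No component is an isolated vertex: $S$ lies on a single cycle, so such a vertex would have degree 2 in $G$.

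Thus $|S|$ is the number of components of the union of the cycles containing no edge of $S$. This number is known by (ii) and (iii).

Now choose any bijections between corresponding series classes of $G$ and $G'$. By (ii), cycles correspond to cycles. An abstract dual of $G$ is a graph on the same edge set whose minimal cuts are the cycles of $G$, so the abstract duals agree. ∎

For 2-connected planar graphs, the connected abstract duals are exactly the geometric duals, by a theorem of Whitney [14, §2.6]. So (c) contains [1, Theorem 8.5].

### (d) 3-connected graphs

Here $G$ has $n\ge4$ vertices and stays connected after any two or fewer are deleted. Neither $G$ nor any $G-e$ has a bridge, so every series class is a single edge. The bijection in (c) therefore preserves lengths, and we use it to identify the edges of $G$ and $G'$. It preserves loops and spanning trees, so $G'$ also has $n$ vertices.

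Fix a vertex $v$ of $G$, and let $K$ be the set of non-loop edges not incident with $v$. Since $G-v$ is 2-connected, any two edges of $K$ lie on a cycle within $K$. So $K$ is connected in $G'$ too. Its maximal acyclic subsets have $n-2$ edges, so $K$ covers all vertices of $G'$ except one, which we call $v'$.

A non-loop edge at $v$ closes no cycle with $K$, so in $G'$ it must be incident with $v'$. Thus $v$ and $v'$ have the same non-loop edges. Distinct vertices of $G$ have distinct such sets, so $v\mapsto v'$ is a bijection that preserves the ends of every non-loop edge.

Finally, suppose a loop sits at $v$ in $G$ and at $u'$ in $G'$, with $u\ne v$. The graph $G-u$ contains a cycle through $v$ that is not a loop. This cycle meets the loop in $G$ but not in $G'$, contradicting (iii). ∎

### (e) Block structure

A *block* is the union of a class of cycles under the equivalence relation generated by sharing an edge. By (ii) and (iii), the blocks and their mutual distances are known. So is the Betti number of a block, which is the rank of the span of its cycles.

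Replace each block $B$ by a star. Its centre, also called $B$, is joined by an edge of length 1 to each vertex at which $B$ meets an edge outside $B$. Bridges keep their lengths. The result is a metric tree $T$ with marked centres. It is the block structure of [1], with each "fat vertex" drawn as a star.

For distinct blocks $A,B,X$, consider the known number

$$\gamma_X=d(A,B)-d(A,X)-d(X,B).$$

All paths from $A$ first meet $X$ at the same vertex $u$, and all paths from $B$ first meet $X$ at the same vertex $v$. If $X$ lies between $A$ and $B$ in $T$, then $u\neq v$ and $\gamma_X=d(u,v)>0$. Otherwise $u=v$, and $\gamma_X\le0$ by the triangle inequality.

Passing from $G$ to $T$ replaces each crossing of length $\gamma_X>0$ by one of length 2, and adds 1 at each end. Hence

$$d_T(A,B)=d(A,B)+2+\sum_{X:\,\gamma_X>0}(2-\gamma_X)$$

is known.

Since $G$ has no leaves, every leaf of $T$ is a centre. Fix a centre $O$. Then $T$ is the union of the segments from $O$ to the centres. The segments to $A$ and to $B$ coincide exactly along an initial part of length

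$$\tfrac12\big(d_T(O,A)+d_T(O,B)-d_T(A,B)\big).$$

This determines the metric tree $T$ with its centres. Its other vertices are the points at distance 1 from a centre and the branch points. ∎

**Disconnected graphs.** The extension in [1, §10] follows in the same way. The number of components $G_i$ is the multiplicity of the eigenvalue 0 of $\Delta_0$. Section 2 applies unchanged, except that for $h\ne0$ we now have $c_h>0$ exactly when $h$ lies in some $H_1(G_i,\mathbb Z)$. Two such classes belong to the same component exactly when their sum is zero or is again such a class. So each pair $(H_1(G_i,\mathbb Z),\ell)$ is known. Section 3 used $L$ only to recognize the absence of bridges. It therefore applies to each component, with (c) and (d) stated for components assumed bridgeless in both graphs.

## References

1. R. Rueckriemen, *Recovering quantum graphs from their Bloch spectrum*, Ann. Inst. Fourier 63 (2013), 1149–1176; arXiv:1101.6002.
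2. R. Rueckriemen, *Quantum graphs and their spectra*, PhD thesis, Dartmouth College; arXiv:1110.3626.
3. T. Kottos and U. Smilansky, *Periodic orbit theory and spectral statistics for quantum graphs*, Ann. Phys. 274 (1999), 76–124.
4. L. Caporaso and F. Viviani, *Torelli theorem for graphs and tropical curves*, Duke Math. J. 153 (2010), 129–171.
5. M. Pascaud and G. Montambaux, *Persistent currents on networks*, Phys. Rev. Lett. 82 (1999), 4512–4515.
6. E. Akkermans, A. Comtet, J. Desbois, G. Montambaux and C. Texier, *Spectral determinant on quantum graphs*, Ann. Phys. 284 (2000), 10–51.
7. L. Friedlander, *Determinant of the Schrödinger operator on a metric graph*, Contemp. Math. 415 (2006), 151–160.
8. J. Jorgenson, A. Karlsson and L. Smajlović, *An evaluation of spectral zeta functions of metric graphs at any integer argument*, arXiv:2611.37890.
9. Y. Le Jan, *Markov paths, loops and fields*, arXiv:0808.2303; and *Homology of Brownian loops*, arXiv:1610.09784.
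10. R. Phillips and P. Sarnak, *Geodesics in homology classes*, Duke Math. J. 55 (1987), 287–297.
11. I. Babenko and F. Balacheff, *Sur la forme de la boule unité de la norme stable unidimensionnelle*, arXiv:math/0502454.
12. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
13. R. Diestel, *Graph Theory*, 3rd ed., Springer, 2005.
14. B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.
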